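\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath}

\swapnumbers
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{quest}[theorem]{Question}

\DeclareMathOperator{\Cr}{Cr}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dist}{dist}
\def\R{{\mathbb R}}
\def\E{{\mathbb E}}

\begin{document}

\title{On the waist of product spaces with the Hamming metric}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\mu$ be a product probability measure on a product $X$ of $n$
contractible compacta. We show that every continuous map $f:X\to\R^k$ has a
fiber $F$ such that
$$
\mu\left\{x\ \middle|\ d_\alpha(x,F)>(6\sqrt k+t)|\alpha|\right\}\le e^{-2t^2}
$$
for all $t>0$ and all weighted Hamming metrics $d_\alpha$. This extends the
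concentration of product measures from functions to maps, as Gromov's waist
theorem does for the Gaussian measure. The order $\sqrt k$ is optimal. In
particular, for every continuous map $[0,1]^n\to\R^k$ the mean
$\ell_1$-distance from the vertices of the cube to some fiber is at most
$2\sqrt{kn}$.
\end{abstract}

\maketitle

\section{Introduction}

In \cite{Gr} Gromov proved that every continuous map $f:\R^n\to\R^k$,
$k\le n$, has a fiber whose $t$-neighborhoods have at least the Gaussian
measure of the $t$-neighborhoods of $\R^{n-k}$. So the mean distance to this
fiber is at most $\sqrt k$, whatever $n$ is. For $k=1$ this is the
concentration of measure, and Gromov's theorem raises the problem of deciding
which of the classical concentration inequalities persist for $k>1$. Waist
inequalities of this kind are known for the round sphere \cite{Gr},\cite{Me1},
for spheres in uniformly convex spaces \cite{Me2}, for convex bodies
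\cite{Kl}, and for non-radial Gaussian measures \cite{AK}. Their proofs use
convexity properties of the measure or a Lipschitz transport from the Gaussian
measure.

The other basic example of concentration is an arbitrary product measure with
the {\em Hamming metric}
$$
d_\alpha(x,x')=\sum_{i:\ x_i\ne x_i'}\alpha_i,\qquad \alpha\in[0,\infty)^n,
$$
see \cite{Ha},\cite{Mc},\cite{Ta}. Here the scale of concentration is the
Euclidean norm $|\alpha|$ of the vector of weights. For $k=1$ the fiber over
a median of $f$ is large, since it separates two halves of the space. This
argument says nothing for $k>1$. The above methods do not apply directly
either: the uniform measure on the vertices of a cube has no convexity and is
not a Lipschitz image of a Gaussian measure. We have not seen this case of the
problem singled out in print, and we know of no earlier dimension-free
estimate for it, even for $k=2$.

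We settle it for all $k$, with the optimal dependence on $k$. Namely, for
every continuous map $f$ of a product of contractible compacta to $\R^k$ there
is a point $y$ such that a random point $x$ with independent coordinates can be
moved to a random point $x'\in f^{-1}(y)$ with
$$
\sum_{i=1}^n\Pr(x_i\ne x_i')^2\le 36k
$$
(Theorem~\ref{main}). Thus one fiber serves all weights $\alpha$ at once. The
idea of expressing concentration by such couplings is due to Marton
\cite{Mar}. As a consequence we get waist inequalities for random vectors with
bounded differences and for random permutations.

Talagrand's inequality \cite{Ta} allows the weights to depend on the point
$x$. Our proof does not reach this, but we expect the following.

\medskip

CONJECTURE. {\em There is a constant $C$ such that in the above setting some
fiber $F$ satisfies}
$$
\int\sup_{|\alpha|\le1}d_\alpha(x,F)\,d\mu(x)\le C\sqrt k .
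$$

\medskip

In Section 2 we give a criterion for a minimax value to be monotone in a
parameter. In Section 3 we apply it on the space of all product measures on a
finite set. Section 4 derives the general theorem and its corollaries, and
shows that the estimate is sharp up to a constant.

\section{The Lusternik-Schnirelmann minimax for a family of functions}

The use of minimax for waist estimates goes back to Almgren, see \cite{Gu}.
We need only the finite-dimensional theory.

Let $M$ be a closed smooth manifold and let $w:M\to\R$ be a smooth function.
The {\em index} of a critical point, degenerate or not, is the number of
negative eigenvalues of the Hessian. We fix $k\ge1$ and denote by $\Cr_k(w)$
the set of critical points of index $\le k$. Having more than $k$ negative
eigenvalues is an open condition on a symmetric matrix. Therefore
\begin{equation}\label{closed}
w_j\to w\ \text{in}\ C^2,\quad z_j\in\Cr_k(w_j),\quad z_j\to z
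\quad\Longrightarrow\quad z\in\Cr_k(w).
\end{equation}
In particular, $\Cr_k(w)$ is compact.

\begin{definition}
Let $\Gamma$ be a homotopy class of maps $S^k\to M$. The {\em minimax} of $w$
over $\Gamma$ is
$$
c(w)=\inf_{\gamma\in\Gamma}\ \max_{y\in S^k}w(\gamma(y)).
$$
\end{definition}

Clearly, $w\le w'$ implies $c(w)\le c(w')$, and
$|c(w)-c(w')|\le\max|w-w'|$. The next fact is classical (see \cite{LS} for
much more general versions).

\begin{prop}\label{index}
There is a point $z\in\Cr_k(w)$ with $w(z)=c(w)$.
\end{prop}
\begin{proof}
Morse functions are dense in the $C^2$-topology. By \eqref{closed} and the
continuity of $c$ we may assume that $w$ is a Morse function. Put $c=c(w)$ and
take $\epsilon>0$ such that $[c-\epsilon,c+\epsilon]$ contains no critical
value different from $c$. Suppose that all critical points on the level $c$
have index $>k$. Then $\{w\le c+\epsilon\}$ deformation retracts onto
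$\{w\le c-\epsilon\}$ with cells of dimension $>k$ attached \cite[\S3]{Mi}.
Some $\gamma\in\Gamma$ has its image in $\{w\le c+\epsilon\}$, and it can be
pushed off these cells into $\{w\le c-\epsilon\}$. This contradicts the
definition of $c$.
\end{proof}

Following a minimax value along a parameter is a familiar device in the
calculus of variations, cf. Struwe's monotonicity trick \cite{St}. We use it
in this form.

\begin{theorem}\label{monotone}
Let $w_\theta(z)$ be a smooth function of $(z,\theta)\in M\times[0,T]$.
Suppose that $\partial_\theta w_\theta(z)>0$ whenever $z\in\Cr_k(w_\theta)$.
Then $c(w_0)\le c(w_T)$.
\end{theorem}
\begin{proof}
We fix $\theta<T$ and show that $c(w_{\theta+s})\ge c(w_\theta)$ for all small
$s>0$. Let $O$ be an open neighborhood of $\Cr_k(w_\theta)$ such that
$\partial_\theta w_\theta>0$ on the closure of $O$. Let $B$ be the maximum of
$|\partial_\theta w|$ on $M\times[0,T]$. Take a smooth function $\phi\ge0$
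which equals $B$ outside $O$ and vanishes on a smaller open neighborhood $O'$
of $\Cr_k(w_\theta)$. Then for small $s\ge0$
$$
w_{\theta+s}\ge w_\theta-s\phi\quad\text{on }M.
$$
By \eqref{closed} we have $\Cr_k(w_\theta-s\phi)\subset O'$ for small $s$. On
$O'$ the functions $w_\theta-s\phi$ and $w_\theta$ coincide. Hence, by
Proposition~\ref{index}, the number $c(w_\theta-s\phi)$ is a critical value of
$w_\theta$. It depends continuously on $s$, and by Sard's theorem the critical
values of $w_\theta$ contain no interval. So it is constant for small $s$, and
$$
c(w_{\theta+s})\ge c(w_\theta-s\phi)=c(w_\theta).
$$

The function $\theta\mapsto c(w_\theta)$ is continuous, so there is a largest
$\theta\in[0,T]$ with $c(w_\theta)\ge c(w_0)$. By the above it equals $T$.
\end{proof}

\section{A waist theorem for products of simplices}

Let $\Omega_1,\dots,\Omega_n$ be nonempty finite sets and let $\Delta_i$ be
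the simplex of probability measures on $\Omega_i$. We put
$$
\Omega=\Omega_1\times\dots\times\Omega_n,\qquad
P=\Delta_1\times\dots\times\Delta_n
$$
and identify $\Omega$ with the set of vertices of $P$. A point
$p=(p_1,\dots,p_n)$ of $P$ is also a product measure on $\Omega$, and $\E_p$
denotes the mean over $x\in\Omega$ with respect to it. We extend the metric
$d_\alpha$ from $\Omega$ to $P$ by the formula
$$
\rho_\alpha(p,q)=\frac12\sum_{i=1}^n\alpha_i
\sum_{\omega\in\Omega_i}|p_i(\omega)-q_i(\omega)|.
$$
For a vertex $x$ we have $\rho_\alpha(x,q)=\sum_i\alpha_i(1-q_i(x_i))$. Let
$$
v_i(p)=1-\sum_{\omega\in\Omega_i}p_i(\omega)^2
$$
be the probability that two independent samples from $p_i$ are different. Then
\begin{equation}\label{rounding}
\E_p\,\rho_\alpha(x,p)=\sum_{i=1}^n\alpha_iv_i(p).
\end{equation}
We call $h:\Omega\to\R$ {\em $\alpha$-Lipschitz} if
$|h(x)-h(x')|\le d_\alpha(x,x')$ for all $x,x'$.

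The following proposition produces many directions of descent by a trace
computation. Second order descent of a regularized potential is used in a
similar way in discrepancy theory \cite{PV}. The bound on the mixed
derivatives comes from the usual proof of the Efron-Stein inequality
\cite{ES}.

\begin{prop}\label{hessian}
Let all $\alpha_i$ be positive, let $\theta\ge0$, and let $h$ be
$\alpha$-Lipschitz. Consider the polynomial
$$
G(q)=-\E_qh+\sum_{i=1}^n\frac{\alpha_i^2}{\alpha_i+\theta}\,v_i(q),
\qquad q\in P.
$$
Suppose that the Hessian at $p$ of the restriction of $G$ to the smallest face
of $P$ containing $p$ has at most $k$ negative eigenvalues. Then
$$
\sum_{i=1}^n\frac{\alpha_i^2}{(\alpha_i+\theta)^2}\,v_i(p)<2k.
$$
\end{prop}
\begin{proof}
Replacing $\Omega_i$ by the support of $p_i$ we may assume that all
$p_i(\omega)$ are positive. We may also assume that
$\alpha_1\le\dots\le\alpha_n$. Put
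$$
s_i=(\alpha_i+\theta)^{-1/2},\qquad a_i=\alpha_is_i^2\le1,\qquad
S=\sum_ia_i^2v_i(p).
$$
We have to show that $S<2k$.

Let $H_i\subset L^2(p_i)$ be the space of functions with mean zero and let
$H=\bigoplus_iH_i$ be the orthogonal sum. The formula $q_i=p_i(1+s_ig_i)$,
$g=(g_i)\in H$, defines affine coordinates on $P$ with the origin $p$. We have
$$
\E_qh=\E_p\Big[h\prod_i(1+s_ig_i(x_i))\Big].
$$
So the quadratic part of $G$ in these coordinates is $-(A+D)$, where
$$
A(g)=\sum_{i<j}s_is_j\,\E_p[h\,g_i(x_i)g_j(x_j)],\qquad
D(g)=\sum_ia_i^2\sum_\omega p_i(\omega)^2g_i(\omega)^2 .
$$
We regard $A$ and $D$ as symmetric operators on $H$. By the hypothesis $A+D$
has at most $k$ positive eigenvalues.

Clearly, $0\le D\le I$. The form $\sum_\omega p_i(\omega)^2g(\omega)^2$ has
trace $\sum_\omega p_i(\omega)=1$ on $L^2(p_i)$, and its value on the constant
function $1$ is $\sum_\omega p_i(\omega)^2$. Hence its trace on $H_i$ is
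$v_i(p)$, and $\tr D=S$.

Choose an orthonormal basis $\{e_{ia}\}_a$ in each $H_i$ and put
$$
h_{ia,jb}=\E_p[h\,e_{ia}(x_i)e_{jb}(x_j)].
$$
The matrix of $A$ has the entries $\frac12s_is_jh_{ia,jb}$ for $i\ne j$ and
zero entries for $i=j$. Thus $\tr A=0$. For a fixed $i$ the functions
$e_{ia}(x_i)e_{jb}(x_j)$, $j>i$, are orthonormal in $L^2(p)$. They are
orthogonal to the average $\bar h_i$ of $h$ over the $i$-th coordinate. Let
$x^{(i)}$ be obtained from $x$ by resampling this coordinate independently. By
Bessel's inequality
$$
\sum_{j>i}\sum_{a,b}h_{ia,jb}^2\le\E_p(h-\bar h_i)^2
=\frac12\,\E\big(h(x)-h(x^{(i)})\big)^2\le\frac12\,\alpha_i^2v_i(p).
$$
Since $s_j\le s_i$ for $j>i$, the Hilbert-Schmidt norm of $A$ satisfies
$$
\|A\|_{HS}^2=\frac12\sum_{i<j}s_i^2s_j^2\sum_{a,b}h_{ia,jb}^2
\le\frac14\sum_is_i^4\alpha_i^2v_i(p)=\frac S4 .
$$

Let $\Pi$ be the orthogonal projection onto the sum of the positive
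eigenspaces of $A+D$. Its rank is at most $k$. Therefore
$$
S=\tr(A+D)\le\tr(\Pi A)+\tr(\Pi D)\le\frac12\sqrt{kS}+k .
$$
If $S\ge2k$, the right hand side is at most $S/(2\sqrt2)+S/2<S$. Hence
$S<2k$.
\end{proof}

\begin{theorem}\label{simplices}
For every continuous map $f:P\to\R^k$ and every $\mu\in P$ there is a point
$y\in f(P)$ such that
$$
\E_\mu\,\rho_\alpha(x,f^{-1}(y))\le
\Big(8k\sum_{i=1}^n\alpha_i^2v_i(\mu)\Big)^{1/2}
$$
for all $\alpha\in[0,\infty)^n$.
\end{theorem}
\begin{proof}
We use the seminorm $\|\alpha\|=(\sum_i\alpha_i^2v_i(\mu))^{1/2}$ and regard
$f$ as a map to $S^k=\R^k\cup\{\infty\}$. Assume that the theorem fails for
$f$ and $\mu$.

We claim that for every $y\in S^k$ there are an open neighborhood $U$, a
vector $\alpha$ with positive entries, and a function $h:\Omega\to\R$ such that
\begin{enumerate}
\item[(a)] $\|\alpha\|\le1$ and $h$ is $\alpha$-Lipschitz;
\item[(b)] $\E_\mu h>\sqrt{8k}$;
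\item[(c)] $h(x)\le\rho_\alpha(x,p)$ for all $x\in\Omega$ and
$p\in f^{-1}(U)$.
\end{enumerate}
If $y\notin f(P)$, we take $U$ disjoint from $f(P)$, a small positive
$\alpha$, and a large constant $h$. If $y\in f(P)$, then
$\E_\mu\rho_\alpha(x,f^{-1}(y))>\sqrt{8k}\,\|\alpha\|$ for some $\alpha$. Both
sides are continuous and positively homogeneous in $\alpha$. So we may assume
that the entries of $\alpha$ are positive, that $\|\alpha\|\le1$, and that the
left hand side exceeds $\sqrt{8k}$. Since $P$ is compact, for small $U$ the
set $f^{-1}(U)$ lies in any prescribed neighborhood of $f^{-1}(y)$. Then
$h(x)=\rho_\alpha(x,f^{-1}(U))$ has the required properties.

Take a finite cover $\{U_j\}$ of $S^k$ by such neighborhoods, with the data
$\alpha^j$ and $h^j$, and a smooth partition of unity $\{\psi_j\}$ subordinate
to it. We define
$$
\alpha(y)=\sum_j\psi_j(y)\alpha^j,\qquad h_y=\sum_j\psi_j(y)h^j .
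$$
The metrics $d_\alpha$ and $\rho_\alpha$ are linear in $\alpha$. Hence
$\alpha(y)$ and $h_y$ satisfy (a) and (b), and they satisfy (c) for
$p\in f^{-1}(y)$. In view of \eqref{rounding},
\begin{equation}\label{graph}
\E_ph_y\le\sum_i\alpha_i(y)v_i(p)\quad\text{whenever }f(p)=y .
\end{equation}

To get rid of the corners of $P$ we pass to the product $N$ of the unit
spheres of the spaces $\R^{\Omega_i}$. Let $\pi:N\to P$ be given by
$\pi(z)_i(\omega)=z_i(\omega)^2$. On the closed manifold $M=S^k\times N$ we
consider the functions
$$
w_\theta(y,z)=-\E_{p}h_y+
\sum_{i=1}^n\frac{\alpha_i(y)^2}{\alpha_i(y)+\theta}\,v_i(p)+2k\theta,
\qquad p=\pi(z),
$$
for $0\le\theta\le T=1/\sqrt{2k}$. They are smooth in $(y,z,\theta)$, since
all $\alpha_i(y)$ are positive. Fix $z_0\in\pi^{-1}(\mu)$ and let $\Gamma$ be
the homotopy class of the map $y\mapsto(y,z_0)$.

First, $c(w_T)<0$. Indeed, by (a) and (b), for all $y\in S^k$
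$$
w_T(y,z_0)\le-\E_\mu h_y+\frac1T+2kT=-\E_\mu h_y+\sqrt{8k}<0 .
$$

Second, $c(w_0)\ge0$. Let $\gamma=(\gamma_1,\gamma_2)\in\Gamma$. The map
$\gamma_1:S^k\to S^k$ has degree one. The map $f\pi\gamma_2:S^k\to S^k$ misses
$\infty$ and so has degree zero. These maps agree at some point, since
otherwise $\gamma_1$ would be homotopic to the composition of $f\pi\gamma_2$
with the antipodal map. Thus the image of $\gamma$ contains a point $(y,z)$
with $f(\pi(z))=y$. By \eqref{graph} we have $w_0(y,z)\ge0$.

Finally, we check the hypothesis of Theorem~\ref{monotone}. Let
$(y,z)\in\Cr_k(w_\theta)$, let $p=\pi(z)$, and let $Q$ be the open face of $P$
that contains $p$. Taking square roots with the signs of the coordinates of
$z$ we obtain a smooth map $\sigma:Q\to N$ with $\pi\sigma=id$ and
$\sigma(p)=z$. Since $(y,z)$ is critical, the Hessian of the function
$q\mapsto w_\theta(y,\sigma(q))$ at $p$ is the pull-back of the Hessian of
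$w_\theta$. So it has at most $k$ negative eigenvalues. Up to a constant this
function is the polynomial $G$ of Proposition~\ref{hessian} for $\alpha(y)$ and
$h_y$. Therefore
$$
\partial_\theta w_\theta(y,z)=
2k-\sum_{i=1}^n\frac{\alpha_i(y)^2}{(\alpha_i(y)+\theta)^2}\,v_i(p)>0 .
$$
Theorem~\ref{monotone} gives $0\le c(w_0)\le c(w_T)<0$, which is impossible.
\end{proof}

\begin{cor}\label{coupling}
For $f$ and $\mu$ as above there are a point $y$ and a random pair
$(x,q)\in\Omega\times f^{-1}(y)$ such that $x$ has the distribution $\mu$ and
$$
\sum_{i=1}^n\big(\E[1-q_i(x_i)]\big)^2\le8k .
$$
\end{cor}
\begin{proof}
Let $y$ be given by Theorem~\ref{simplices}. The vectors
$(\E[1-q_i(x_i)])_{i=1}^n$ of all random pairs in $\Omega\times f^{-1}(y)$
with the first marginal $\mu$ form the compact convex set
$$
C=\sum_{x\in\Omega}\mu(x)\,
\mathrm{conv}\big\{(1-q_i(x_i))_{i=1}^n\ \big|\ q\in f^{-1}(y)\big\}
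\subset[0,1]^n .
$$
For $\alpha\in[0,\infty)^n$ we have
$$
\min_{b\in C}\langle\alpha,b\rangle=\E_\mu\rho_\alpha(x,f^{-1}(y))
\le\sqrt{8k}\,|\alpha| .
$$
Take for $\alpha$ the point of $C$ nearest to the origin. Then the minimum
equals $|\alpha|^2$, and hence $|\alpha|^2\le8k$.
\end{proof}

\section{Waists of product measures}

\begin{theorem}\label{main}
Let $X_1,\dots,X_n$ be contractible compact metric spaces with Borel
probability measures $\mu_1,\dots,\mu_n$, and let $(X,\mu)$ be their product.
Then for every continuous map $f:X\to\R^k$ there are a point $y$ and a random
pair $(x,x')\in X\times f^{-1}(y)$ such that $x$ has the distribution $\mu$ and
$$
\sum_{i=1}^n\Pr(x_i\ne x_i')^2\le36k .
$$
\end{theorem}
\begin{proof}
Assume first that each $\mu_i$ has a finite support $\Omega_i$. Let
$R_i:X_i\times[0,1]\to X_i$ be a homotopy from a constant map with the value
$o_i$ to the identity. Let $\chi:[0,1]\to[0,1]$ be a continuous function which
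is $0$ on $[0,1/2]$ and $1$ on $[11/21,1]$. A measure $q\in\Delta_i$ has at
most one atom $\omega$ with $q(\omega)>1/2$. We set
$\iota_i(q)=R_i(\omega,\chi(q(\omega)))$ if there is such an atom and
$\iota_i(q)=o_i$ otherwise. The maps $\iota_i$ are continuous, and their
product is a map $\iota:P\to X$.

We apply Corollary~\ref{coupling} to $f\iota$ and put $x'=\iota(q)$. If
$x_i'\ne x_i$, then $1-q_i(x_i)>10/21$. By Markov's inequality
$$
\Pr(x_i\ne x_i')\le2.1\,\E[1-q_i(x_i)] .
$$
It remains to note that $2.1^2\cdot8<36$.

In the general case we approximate each $\mu_i$ weakly by finitely supported
measures. We obtain points $y_m\in f(X)$ and distributions $\lambda_m$ of the
corresponding pairs on $X\times X$. By compactness we may assume that
$y_m\to y$ and that $\lambda_m\to\lambda$ weakly. The first marginal of
$\lambda$ is $\mu$. Also
$$
\int|f(x')-y|\,d\lambda=\lim|y_m-y|=0,
$$
so $\lambda$ is concentrated on $X\times f^{-1}(y)$. The set $\{x_i\ne x_i'\}$
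is open, and hence
$\lambda\{x_i\ne x_i'\}\le\liminf\lambda_m\{x_i\ne x_i'\}$. Thus the inequality
holds for $\lambda$.
\end{proof}

We recall McDiarmid's inequality \cite{Mc}: if a measurable function $h$ of
independent variables changes by at most $\alpha_i$ when the $i$-th variable
is changed, then $\Pr(h>\E h+t|\alpha|)\le e^{-2t^2}$ for all $t>0$.

\begin{cor}\label{waist}
Under the assumptions of Theorem~\ref{main} the map $f$ has a fiber $F$ such
that for all $\alpha\in[0,\infty)^n$ and $t>0$
$$
\int d_\alpha(x,F)\,d\mu\le6\sqrt k\,|\alpha|,\qquad
\mu\big\{x\mid d_\alpha(x,F)>(6\sqrt k+t)|\alpha|\big\}\le e^{-2t^2}.
$$
\end{cor}
\begin{proof}
Let $F=f^{-1}(y)$. Since $F$ is compact, the function $d_\alpha(\cdot,F)$ is
lower semicontinuous and hence Borel. Its mean is at most
$\sum_i\alpha_i\Pr(x_i\ne x_i')\le6\sqrt k\,|\alpha|$. Now apply McDiarmid's
inequality.
\end{proof}

\begin{cor}
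With $k$ replaced by $2k+1$ in the estimates, Corollary~\ref{waist} holds for
maps of $X$ to any separable metric space of covering dimension $\le k$. The
same estimates hold for some element $F$ of any finite open cover of $X$ of
multiplicity $\le k+1$ (with outer measure and upper integral).
\end{cor}
\begin{proof}
By the N\"obeling-Pontryagin theorem such a space embeds in $\R^{2k+1}$. A
partition of unity maps $X$ to the nerve of the cover, which has dimension
$\le k$, and every fiber of this map lies in an element of the cover.
\end{proof}

The next corollary is the bounded differences inequality for maps.

\begin{cor}\label{differences}
Let $K$ be a convex subset of a normed space, let $\mu$ be a product
probability measure on a finite product $\Omega$, and let $g:\Omega\to K$
satisfy $\|g(x)-g(x')\|\le d_\alpha(x,x')$. Then every continuous map
$f:K\to\R^k$ has a fiber $F$ such that for all $t>0$
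$$
\mu\big\{x\mid\dist(g(x),F)>(\sqrt{8k}+t)|\alpha|\big\}\le e^{-2t^2}.
$$
\end{cor}
\begin{proof}
The map $\bar g:P\to K$, $\bar g(q)=\E_qg$, is continuous, and
$$
\|g(x)-\bar g(q)\|\le\sum_i\alpha_i(1-q_i(x_i))=\rho_\alpha(x,q).
$$
Theorem~\ref{simplices} for $f\bar g$ gives a fiber $F$ of $f$ with
$\E_\mu\dist(g(x),F)\le\sqrt{8k}\,|\alpha|$. We conclude by McDiarmid's
inequality.
\end{proof}

For example, let $K$ be the polytope of doubly stochastic $n\times n$ matrices
with the norm $\frac12\sum|a_{ij}|$. Every permutation is uniquely a product
of transpositions $(n\ x_n)\cdots(2\ x_2)(1\ x_1)$ with $1\le x_i\le i$, where
$(i\ i)$ is the identity. A change of one $x_i$ changes at most three values
of the permutation. So every continuous map $K\to\R^k$ has a fiber within the
distance $3(\sqrt{8k}+t)\sqrt n$ of all but a fraction $e^{-2t^2}$ of the
permutation matrices. This extends Maurey's concentration theorem for the
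symmetric group \cite{Mau} to all codimensions.

We finish with the cube. Let
$$
W(n,k)=\sup_f\ \inf_{y}\ 2^{-n}\sum_{x\in\{0,1\}^n}
\dist_{\ell_1}(x,f^{-1}(y)),
$$
where $f$ runs over continuous maps $[0,1]^n\to\R^k$ and $y$ runs over the
image of $f$.

\begin{cor}
For $1\le k\le n$ we have $\frac15\sqrt{kn}\le W(n,k)\le2\sqrt{kn}$.
\end{cor}
\begin{proof}
The upper bound is Theorem~\ref{simplices} with $\Omega_i=\{0,1\}$,
$\alpha_i=1$, and $v_i(\mu)=1/2$.

For the lower bound take $k$ disjoint blocks of
$m=\lfloor n/k\rfloor\ge n/(2k)$ coordinates, and let $f_j$ be the sum of the
coordinates in the $j$-th block. Then
$\dist_{\ell_1}(x,f^{-1}(y))\ge\sum_j|f_j(x)-y_j|$. The variable $Z=2f_j-m$ is
a sum of $m$ independent signs, so $\E Z^2=m$ and $\E Z^4\le3m^2$. By
H\"older's inequality $\E|Z|\ge\sqrt{m/3}$. By symmetry
$\E|f_j-y_j|\ge\frac12\E|Z|$ for every $y_j$. Thus
$W(n,k)\ge k\sqrt{m/12}\ge\sqrt{kn/24}$.
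\end{proof}

On the cube the Hamming metric with unit weights dominates the
$\ell_1$-metric. Hence the factor $\sqrt k$ in Corollary~\ref{waist} and the
factor $k$ in Theorem~\ref{main} cannot be lowered, except for the constants.
We do not know the best constants. By the central limit theorem the block sums
give $\liminf_{n\to\infty}W(n,k)/\sqrt n\ge\sqrt{k/(2\pi)}$.

\begin{quest}
Is it true that $W(n,k)/\sqrt n\to\sqrt{k/(2\pi)}$ as $n\to\infty$ for every
fixed $k$?
\end{quest}

\end{document}
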